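# Exact size control for self-normalized tests under autoregressive dependence

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study tests for the mean of a Gaussian time series that are normalized by a weighted sum of squared cosine transforms. This class contains Student's test, the equal-weighted cosine test and the self-normalized test based on partial sums. For stationary autoregressive errors of order one, we prove that the null rejection probability is strictly increasing in the coefficient $\rho\in[0,1)$. This holds for every sample size, every critical value and all nonnegative weights. The least favourable correlation under a bound $\rho\le\rho_0$ is therefore always $\rho_0$, and no numerical maximization is needed. The main tool is an integral representation whose integrand is pointwise monotone. For the nonparametric class of all mixtures of such autoregressions, we determine the smallest valid critical value up to an explicit factor, the efficiency of the sample mean. Two examples show that monotonicity can fail for negative coefficients and for other normalizers.

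## 1 Introduction

Inference for the mean of a serially correlated sample is a basic problem of time series analysis; see Müller (2014), Shao (2015) and Lazarus et al. (2018) for reviews. The standard setting for comparing procedures is the location model

$$
Y_t=\mu+U_t,\qquad t=1,\dots,n, \tag{1.1}
$$

where $\{U_t\}$ is a centred stationary Gaussian process, together with the hypotheses

$$
H_0:\mu=\mu_0\qquad\text{versus}\qquad H_1:\mu\ne\mu_0 . \tag{1.2}
$$

Many tests for (1.2) divide the sample mean by a random quantity that is not required to estimate its standard deviation consistently. Kiefer et al. (2000), Lobato (2001) and Shao (2010) build this quantity from partial sums. Müller (2007) and Lazarus et al. (2018) use a few cosine transforms.

These statistics are asymptotically pivotal under weak dependence, but their finite sample distribution depends on the correlation of the errors. Preinerstorfer and Pötscher (2016) showed that the size of autocorrelation robust tests typically equals one if all autoregressions of order one are admitted. Size control thus requires a restriction. The simplest is a bound $0\le\rho\le\rho_0<1$ on the autoregressive coefficient, and the critical value $c$ of a statistic $T_n$ then has to satisfy

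$$
\sup_{0\le\rho\le\rho_0}\mathrm P_\rho(|T_n|>c)\le\alpha . \tag{1.3}
$$

Pötscher and Preinerstorfer (2018) give general conditions for the existence of size controlling critical values and compute them by numerical maximization. Dou (2024) develops an optimality theory in a Whittle-type model, in which the cosine transforms are independent.

It is natural to expect that the supremum in (1.3) is attained at $\rho_0$. In the Whittle-type model this is immediate. In the exact model the cosine transforms are correlated and their variances contain end effects. For fixed $\rho$ and a fixed low frequency, the end effects have order $n^{-1}$, whereas the differences retained by the Whittle-type model have order $n^{-2}$. The neglected terms therefore decide the question, and they can reverse the expected direction (see Section 4.2).

In this paper we solve problem (1.3) for all normalizers that are diagonal in the cosine basis. Section 2 introduces this class and shows that $|T_n|$ is strictly stochastically increasing in $\rho\in[0,1)$ (Theorem 2.2). Section 3 treats arbitrary mixtures of autoregressions. Our result for this larger class is sharp only up to an explicit factor. Section 4 contains formulas for the implementation and two counterexamples. All proofs are given in the appendix.

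The closest earlier work known to us is Müller and Watson (2022). They combine a formula of Bakirov and Székely (2006) with a convexity argument to obtain eigenvalue conditions that guarantee size control over mixtures. For equal-weighted cosine tests they verify these conditions numerically in the local-to-unity limit, for selected tuning constants. We use the same formula, and in Section 3 also convexity. Our statements require no numerical verification and hold for every sample size, level, weight sequence and bound $\rho_0$.

## 2 Autoregressive errors

Throughout, $n\ge2$. Vectors and matrices in the cosine basis are indexed by $0,\dots,n-1$, and $\delta=(1,0,\dots,0)^{\mathsf T}$. We write $M_I$ for the principal submatrix of $M$ with indices in $I$, and $\preceq$ for the Loewner order. The letters $\xi_0,\xi_1,\dots$ denote independent standard normal variables.

### 2.1 The cosine representation

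The vectors

$$
\varphi_0(t)=n^{-1/2},\qquad \varphi_j(t)=\sqrt{2/n}\,\cos\{\pi j(t-1/2)/n\},\quad 1\le j\le n-1,
$$

form an orthonormal basis of $\mathbb R^n$. Put $Z_j=\sum_{t=1}^n\varphi_j(t)(Y_t-\mu_0)$ and $\lambda_j=4\sin^2\{\pi j/(2n)\}$. We consider the statistic

$$
T_n=\frac{\sqrt n\,(\bar Y-\mu_0)}{\big(\sum_{j=1}^{n-1}w_jZ_j^2\big)^{1/2}} . \tag{2.1}
$$

Its numerator is $Z_0$, and its denominator does not depend on $\mu_0$.

**Assumption 1.** The weights $w_1,\dots,w_{n-1}$ are nonrandom, nonnegative and not all zero.

**Remark 2.1.** The choice $w_j=1/(n-1)$ gives Student's statistic. The choice $w_j=K^{-1}\mathbf 1\{j\le K\}$ gives the equal-weighted cosine statistic with $K$ terms. For $j\ge1$ we have $\sum_{s\le t}\varphi_j(s)=\sqrt{2/(n\lambda_j)}\,\sin(\pi jt/n)$, and orthogonality of the sines yields

$$
\frac1{n^2}\sum_{t=1}^n\Big\{\sum_{s=1}^t(Y_s-\bar Y)\Big\}^2=\sum_{j=1}^{n-1}\frac{Z_j^2}{n^2\lambda_j}.
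$$

Hence $w_j=1/(n^2\lambda_j)$ gives the statistic of Kiefer et al. (2000), Lobato (2001) and Shao (2010).

**Assumption 2.** The vector $(U_1,\dots,U_n)$ is centred Gaussian, and $\operatorname{cov}(U_s,U_t)$ is a positive constant times $\rho^{|s-t|}$, where $0\le\rho<1$.

The null distribution of $T_n$ does not depend on this constant. It is convenient to use the parameter $\beta=\rho/(1-\rho)\in[0,\infty)$. By Lemma B.2, the precision matrix of $(Z_0,\dots,Z_{n-1})$ is proportional to the matrix $\Omega=\Omega(\beta)$ with entries

$$
\Omega_{jk}=d_j\,\mathbf 1\{j=k\}+\beta u_ju_k\,\mathbf 1\{j+k\text{ even}\}. \tag{2.2}
$$

Here $u_j>0$ and

$$
d_j=1+\beta(1+\beta)\lambda_j,\qquad u_0^2=\frac2n,\qquad u_j^2=\frac{4-\lambda_j}{n}\quad(j\ge1).
$$

The diagonal term in (2.2) corresponds to the classical approximation of Anderson (1948). The second term describes the end effects.

### 2.2 Monotonicity of the rejection probability

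For $c>0$, let

$$
R(\rho,c)=\mathrm P_\rho(|T_n|>c)
$$

be the rejection probability under $H_0$, and put $W=c^2\operatorname{diag}(0,w_1,\dots,w_{n-1})$. For $\theta>0$ define

$$
D(\theta,\beta)=\frac{\det(\Omega+\theta W)}{\det\Omega},\qquad 
\psi(\theta,\beta)=\theta\,\delta^{\mathsf T}(\Omega+\theta W)^{-1}\delta . \tag{2.3}
$$

Our first result, proved in Section A.1, writes $R$ as an integral over a domain that does not depend on $\rho$.

**Theorem 2.1** (Integral representation). *Suppose that Assumptions 1 and 2 hold. Then $\psi(\cdot,\beta)$ is an increasing diffeomorphism of $(0,\infty)$. If $\Theta(\cdot,\beta)$ denotes its inverse, then*

$$
R(\rho,c)=\frac1\pi\int_1^\infty\frac{J(s,\beta)}{\sqrt{s-1}}\,ds,\qquad 
J(s,\beta)=\frac{\partial_s\log\Theta(s,\beta)}{\sqrt{D\{\Theta(s,\beta),\beta\}}}. \tag{2.4}
$$

The advantage of (2.4) is that no eigenvalues appear. By (2.2), both functions in (2.3) can be computed from rank one updates of diagonal matrices. The derivative of $\log J$ with respect to $\beta$ then splits into one term per frequency, and each term can be bounded separately. This gives our main result, which is proved in Section A.2.

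**Theorem 2.2** (Monotonicity). *Suppose that Assumptions 1 and 2 hold. For every $s>0$, the function $\beta\mapsto J(s,\beta)$ is strictly increasing on $[0,\infty)$. Consequently, for every $n\ge2$ and $c>0$,*

$$
R(\rho_1,c)<R(\rho_2,c)\qquad\text{whenever }0\le\rho_1<\rho_2<1 .
$$

For $\alpha\in(0,1)$, let $c_\alpha(\rho)$ be the solution of $R(\rho,c)=\alpha$. Given a bound $\rho_0\in[0,1)$, we reject the null hypothesis in (1.2) if

$$
|T_n|>c_\alpha(\rho_0). \tag{2.5}
$$

The next theorem is proved in Section A.3.

**Theorem 2.3.** *Under Assumptions 1 and 2, the quantile $c_\alpha(\rho)$ is well defined and strictly increasing in $\rho$. Under $H_0$,*

$$
\mathrm P_\rho\{|T_n|>c_\alpha(\rho_0)\}\ 
\begin{cases}<\alpha&\text{if }0\le\rho<\rho_0,\\ =\alpha&\text{if }\rho=\rho_0,\\ >\alpha&\text{if }\rho_0<\rho<1.\end{cases}
$$

*In particular, $c_\alpha(\rho_0)$ is the smallest critical value satisfying (1.3).*

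**Remark 2.2.** Inverting (2.5) gives the interval

$$
\bar Y\pm c_\alpha(\rho_0)\,\Big(n^{-1}\sum_{j=1}^{n-1}w_jZ_j^2\Big)^{1/2},
$$

whose minimal coverage over $\rho\in[0,\rho_0]$ is exactly $1-\alpha$. The null distribution of $T_n$ is symmetric, so the results also cover one-sided tests at levels below $1/2$. By scale invariance they extend to elliptical errors without an atom at the origin.

**Remark 2.3.** The bound $\rho_0$ need not be fixed in advance. By Theorem 2.3, the values of $\rho_0$ for which a given sample leads to rejection form an interval starting at zero, or the empty set. Its right endpoint can be reported as a measure of sensitivity.

Alternatively, let $\hat\rho\in[0,1)$ be an upper confidence bound with $\mathrm P_\rho(\hat\rho<\rho)\le\alpha'$. On the event $\{\hat\rho\ge\rho\}$ we have $c_\alpha(\hat\rho)\ge c_\alpha(\rho)$, so the critical value $c_\alpha(\hat\rho)$ gives a test of level $\alpha+\alpha'$. This is the construction of Berger and Boos (1994), with the maximization over the confidence set replaced by one evaluation.

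**Remark 2.4.** The inequalities hold for every $n$ and therefore pass to limits. In particular, whenever $R(e^{-a/n},c)$ converges for all $a>0$, the local-to-unity rejection probability is nonincreasing in $a$.

## 3 Mixtures of autoregressions

We now replace Assumption 2 by a nonparametric condition.

**Assumption 3.** The vector $(U_1,\dots,U_n)$ is centred Gaussian, and

$$
\operatorname{cov}(U_s,U_t)=\int_{[0,\rho_0]}\rho^{|s-t|}\,\nu(d\rho)
$$

for some $\rho_0<1$ and some finite nonzero measure $\nu$, where $0^0=1$.

This covers autoregressions observed with white noise, as well as sums of any number of independent autoregressions with coefficients in $[0,\rho_0]$.

For the autoregression with coefficient $\rho$, put $\Sigma=\Omega^{-1}$ and $*=\{1,\dots,n-1\}$, and define

$$
B(\rho,c)=\frac1\pi\int_1^\infty
\det\Big\{I+\frac{s}{\Sigma_{00}}(\Omega_*)^{-1}W_*\Big\}^{-1/2}\frac{ds}{s\sqrt{s-1}} . \tag{3.1}
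$$

Let $e_n(\rho)=(\Omega_{00}\Sigma_{00})^{-1}\in(0,1]$. This is the efficiency of the sample mean relative to the generalized least squares estimator, which was studied by Chipman et al. (1968). By Lemma B.2,

$$
\frac1{e_n(\rho)}=\Big\{1+\frac{2\rho}{n(1-\rho)}\Big\}\Big\{1-\frac{2\rho(1-\rho^n)}{n(1-\rho^2)}\Big\}\le1+\frac{2\rho}{n(1-\rho)} . \tag{3.2}
$$

The following theorem is proved in Section A.4.

**Theorem 3.1.** *Suppose that Assumptions 1 and 3 hold. Under $H_0$, for every $n\ge2$ and $c>0$,*

$$
\mathrm P(|T_n|>c)\ \le\ B(\rho_0,c)\ \le\ R\{\rho_0,\,e_n(\rho_0)\,c\}. \tag{3.3}
$$

*Hence the smallest critical value $c^{\rm mix}_\alpha(\rho_0)$ that keeps the level $\alpha$ for all measures $\nu$ satisfies*

$$
c_\alpha(\rho_0)\ \le\ c^{\rm mix}_\alpha(\rho_0)\ \le\ c_\alpha(\rho_0)/e_n(\rho_0). \tag{3.4}
$$

**Remark 3.1.** By (3.2), the ratio of the two bounds in (3.4) tends to one whenever $n(1-\rho_0)\to\infty$. The convergence is uniform in the level and in the weights. We have not proved that the left inequality in (3.4) is an equality in general. The numerical results of Müller and Watson (2022) support equality in the cases they consider.

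## 4 Finite sample properties

### 4.1 Implementation

The critical values can be computed by one-dimensional quadrature. Let $\mathcal O$ and $\mathcal E$ be the sets of odd and even indices in $\{1,\dots,n-1\}$, and let $\mathcal E_0=\mathcal E\cup\{0\}$. For $0\le j\le n-1$ put

$$
\tau=\frac\beta n,\qquad q_j=\frac{\beta u_j^2}{d_j},\qquad 
y_j=\frac{d_j}{d_j+\theta W_{jj}},\qquad x_j=1-y_j . \tag{4.1}
$$

Thus $q_0=2\tau$ and $y_0=1$. For $I\in\{\mathcal O,\mathcal E,\mathcal E_0\}$, the matrix determinant lemma and (2.2) give

$$
D_I:=\frac{\det(\Omega_I+\theta W_I)}{\det\Omega_I}
=C_I\Big(1+\sum_{j\in I}q_jy_j\Big)\prod_{j\in I}y_j^{-1},\qquad 
C_I=\Big(1+\sum_{j\in I}q_j\Big)^{-1}. \tag{4.2}
$$

For an empty set $I$ we put $D_I=1$. The block structure of $\Omega$ and the Sherman–Morrison formula yield

$$
D=D_{\mathcal O}D_{\mathcal E_0},\qquad 
\psi=\theta\,\frac{1+\sum_{j\in\mathcal E}q_jy_j}{1+2\tau+\sum_{j\in\mathcal E}q_jy_j}. \tag{4.3}
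$$

In the variable $\theta$, formula (2.4) reads

$$
R(\rho,c)=\frac1\pi\int_{\{\psi>1\}}\frac{d\theta}{\theta\sqrt{D\,(\psi-1)}} . \tag{4.4}
$$

The determinant in (3.1) equals $D_{\mathcal O}D_{\mathcal E}$ at $\theta=s/\Sigma_{00}$. Each evaluation of either integrand takes $O(n)$ operations. The equations $R(\rho_0,c)=\alpha$ and $B(\rho_0,c)=\alpha$ can then be solved by bisection.

### 4.2 Two counterexamples

Neither the sign restriction on $\rho$ nor the restriction on the normalizer can simply be dropped from Theorem 2.2. Let $\ell$ be a unit vector with $\ell_{n+1-t}=-\ell_t$, and put $X=\sum_t\ell_tY_t$. By time reversibility, $X$ and $Z_0$ are uncorrelated and hence independent. Under $H_0$, the probability $\mathrm P_\rho(|Z_0|>c|X|)$ is therefore a strictly increasing function of $\operatorname{var}(Z_0)/\operatorname{var}(X)$. We take $\operatorname{var}(U_t)=1$.

*Negative coefficients.* Let $n=3$ and $\ell=\varphi_1$, which corresponds to $(w_1,w_2)=(1,0)$. The variance ratio is

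$$
\frac{3+4\rho+2\rho^2}{3(1-\rho^2)},
$$

and it tends to infinity as $\rho\downarrow-1$. The rejection probability is thus not increasing on $(-1,0]$.

*A sine normalizer.* Let $\ell_t\propto\sin\{2\pi t/(n+1)\}$. At $\rho=0$ both variances equal one, and their derivatives with respect to $\rho$ are

$$
2-\frac2n\quad\text{for }Z_0,\qquad 2-4\sin^2\frac{\pi}{n+1}\quad\text{for }X .
$$

For $n\ge18$ we have $4\pi^2/(n+1)^2<2/n$, so the second derivative listed is the larger one. For every $c>0$, the rejection probability is then strictly decreasing for small positive $\rho$.

## A Proofs of the main results

We use the notation (4.1) and (4.2) throughout, together with

$$
\sigma=1+2\beta,\qquad \eta_j=\beta\,\partial_\beta\log d_j=\frac{\beta\sigma\lambda_j}{d_j},\qquad 
\gamma^*=\frac{2\tau}{1+\tau},\qquad a_n=\frac1{2n}+\frac1{4n^2}.
$$

We also put $b_j=0$ for $j\in\mathcal O$ and $b_j=3/(2n^2\lambda_j)$ for $j\in\mathcal E$. Note that $\eta_0=0$, and that $0<\eta_j<2$ for $j\ge1$ and $\beta>0$.

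### A.1 Proof of Theorem 2.1

By scale invariance we may assume that $Z=(Z_0,\dots,Z_{n-1})^{\mathsf T}\sim N(0,\Sigma)$ with $\Sigma=\Omega^{-1}$. The event $\{|T_n|>c\}$ is $\{Z^{\mathsf T}AZ>0\}$, where $A=\delta\delta^{\mathsf T}-W$. By Sylvester's law of inertia, $\Sigma^{1/2}A\Sigma^{1/2}$ has one eigenvalue $\omega_0>0$ and further eigenvalues $-\omega_1,\dots,-\omega_{n-1}\le0$. Hence

$$
R(\rho,c)=\mathrm P\Big(\xi_0^2>\sum_{j=1}^{n-1}\frac{\omega_j}{\omega_0}\,\xi_j^2\Big). \tag{A.1}
$$

Apply Lemma B.1 and substitute $s=\theta\omega_0$. The matrix determinant lemma gives

$$
(\theta\omega_0-1)\prod_{j\ge1}(1+\theta\omega_j)=-\frac{\det(\Omega+\theta W-\theta\delta\delta^{\mathsf T})}{\det\Omega}=D\,(\psi-1).
$$

In particular, $\theta\omega_0>1$ if and only if $\psi>1$. This proves (4.4).

Let $g=(\Omega+\theta W)^{-1}\delta$ and $\Omega'=\partial_\beta\Omega$. Differentiating (2.3), we obtain

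$$
\partial_\theta\psi=\delta^{\mathsf T}g-\theta g^{\mathsf T}Wg=g^{\mathsf T}\Omega g>0,\qquad 
\partial_\beta\psi=-\theta\,g^{\mathsf T}\Omega'g . \tag{A.2}
$$

By (4.3) we have $\theta/(1+2\tau)\le\psi\le\theta$. Thus $\psi(\cdot,\beta)$ is an increasing diffeomorphism of $(0,\infty)$. Its inverse $\Theta$ is smooth in $(s,\beta)\in(0,\infty)\times[0,\infty)$ by the implicit function theorem. The substitution $\theta=\Theta(s,\beta)$ turns (4.4) into (2.4). ∎

### A.2 Proof of Theorem 2.2

By (A.2), $\beta\,\partial_\beta\log\Theta(s,\beta)=\Gamma\{\Theta(s,\beta),\beta\}$, where

$$
\Gamma(\theta,\beta)=\frac{\beta\,g^{\mathsf T}\Omega'g}{g^{\mathsf T}\Omega g}. \tag{A.3}
$$

We first bound this rate and its derivative. Write

$$
S_1=\sum_{j\in\mathcal E}q_jy_j,\qquad S_2=\sum_{j\in\mathcal E}q_jy_j^2,\qquad S_3=\sum_{j\in\mathcal E}\eta_jq_jy_j^2 .
$$

**Lemma A.1.** *For $\beta>0$ and $\theta\ge0$,*

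$$
\Gamma\le\gamma^*,\qquad 
\theta\,\partial_\theta\Gamma\ \ge\ -\frac{4\tau}{1+2\tau+S_1}\sum_{j\in\mathcal E}x_j\eta_jq_j .
$$

*Proof.* The vector $g$ is supported on $\mathcal E_0$ and has $g_0>0$. The ratio (A.3) is unchanged if we rescale $g$ so that $g_0=1$.

Put $\zeta=\sum_{j\in\mathcal E_0}u_jg_j$. For $j\in\mathcal E$, the $j$th coordinate of $(\Omega+\theta W)g$ vanishes, so $g_j=-\beta u_jy_j\zeta/d_j$. It follows that $\zeta=u_0-S_1\zeta$, and therefore $\beta\zeta^2=2\tau/(1+S_1)^2$. Moreover,

$$
g^{\mathsf T}\Omega g=1+\sum_{j\in\mathcal E}d_jg_j^2+\beta\zeta^2=1+\beta\zeta^2(1+S_2),
$$

$$
\beta\,g^{\mathsf T}\Omega'g=\sum_{j\in\mathcal E}\eta_jd_jg_j^2+\beta\zeta^2=\beta\zeta^2(1+S_3).
$$

Consequently,

$$
\Gamma=\frac{2\tau(1+S_3)}{N},\qquad N=(1+S_1)^2+2\tau(1+S_2).
$$

Since $S_3\le2S_2\le2S_1$, we have $N\ge(1+\tau)(1+S_3)$. This proves $\Gamma\le\gamma^*$.

Next, $\theta\partial_\theta y_j=-x_jy_j$. Hence $N$ is nonincreasing in $\theta$, and

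$$
\theta\,\partial_\theta\Gamma\ \ge\ \frac{2\tau\,\theta\partial_\theta S_3}{N}=-\frac{4\tau}{N}\sum_{j\in\mathcal E}x_j\eta_jq_jy_j^2 .
$$

The second claim follows from $y_j\le1$ and $N\ge1+2\tau+S_1$. ∎

*Proof of Theorem 2.2.* Fix $s>0$ and $\beta>0$. All functions of $\theta$ are evaluated at $\theta=\Theta(s,\beta)$. Interchanging the order of differentiation gives

$$
\beta\partial_\beta\,\partial_s\log\Theta=\partial_s\{\Gamma(\Theta,\beta)\}=(\theta\partial_\theta\Gamma)\,\partial_s\log\Theta .
$$

Therefore

$$
2\beta\,\partial_\beta\log J=-(\beta\partial_\beta+\Gamma\theta\partial_\theta)\big(\log D_{\mathcal O}+\log D_{\mathcal E_0}\big)+2\theta\,\partial_\theta\Gamma . \tag{A.4}
$$

By Lemma A.1 we may apply Lemma B.3 with $\gamma=\Gamma$ to the blocks $\mathcal O$ and $\mathcal E_0$. Let $m_j$ and $r_j$ be defined by (B.3) for the block that contains $j$.

For $j\in\mathcal O$ we have $r_j\le q_j$. For $j\in\mathcal E$, the block contains the index $0$ with $q_0y_0=2\tau$, so

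$$
r_j\le\frac{q_j}{1+2\tau},\qquad m_j\ge\frac{1+2\tau}{1+2\tau+S_1}.
$$

The bound on $m_j$ and Lemma A.1 imply

$$
2\theta\,\partial_\theta\Gamma\ \ge\ -\sum_{j\in\mathcal E}x_jm_j\eta_j\,\frac{8\tau q_j}{1+2\tau}.
$$

We insert these estimates into (A.4) and use $(1+\tau)(1+8\tau)\le(1+2\tau)(1+7\tau)$. This gives

$$
\begin{aligned}
2(1+\tau)\beta\,\partial_\beta\log J\ \ge\ &\sum_{j\in\mathcal O}x_jm_j\eta_j\{1-a_n-(1+\tau)q_j\}\\
&+\sum_{j\in\mathcal E}x_jm_j\eta_j\{1-a_n-b_j-(1+7\tau)q_j\}.
\end{aligned}
$$

By Lemma B.4, every expression in braces is positive. All $m_j$ and $\eta_j$ in these sums are positive, and at least one $x_j$ is positive by Assumption 1. Thus $\partial_\beta J>0$ for $\beta>0$.

Since $J(s,\cdot)$ is continuous at zero, it is strictly increasing on $[0,\infty)$. The statement about $R$ follows from (2.4). ∎

### A.3 Proof of Theorem 2.3

The vector $Z$ has a positive density on $\mathbb R^n$. Each set $\{|T_n|=c\}$ is a null set, and each set $\{c<|T_n|<c'\}$ with $0<c<c'$ has nonempty interior. Hence $R(\rho,\cdot)$ is continuous and strictly decreasing from one to zero, and $c_\alpha(\rho)$ is well defined.

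The three cases follow from Theorem 2.2 with $c=c_\alpha(\rho_0)$. They also show that $c_\alpha(\rho)$ is strictly increasing in $\rho$. Any smaller critical value violates (1.3) at $\rho=\rho_0$. ∎

### A.4 Proof of Theorem 3.1

Let $G$ be the covariance matrix of $Z$, rescaled so that $G_{00}=1$. Let $G^\perp$ be the corresponding conditional covariance matrix of $Z_*=(Z_1,\dots,Z_{n-1})^{\mathsf T}$ given $Z_0$. For the autoregression with coefficient $\rho$, these matrices are

$$
G_\rho=\Sigma/\Sigma_{00},\qquad G_\rho^\perp=(\Omega_*)^{-1}/\Sigma_{00}.
$$

**Step 1.** We use the inequality of Anderson (1955): if $X$ is a centred Gaussian vector and $C$ is a convex set with $C=-C$, then $\mathrm P(X+m\in C)\le\mathrm P(X\in C)$ for every $m$.

Given $Z_0=z$, the vector $Z_*$ is a shifted $N(0,G^\perp)$ vector. The rejection event is the symmetric convex set $\{x:x^{\mathsf T}W_*x<z^2\}$. Removing the shift and applying Lemma B.1, we obtain

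$$
\mathrm P(|T_n|>c)\le\frac1\pi\int_1^\infty\det(I+sG^\perp W_*)^{-1/2}\frac{ds}{s\sqrt{s-1}} . \tag{A.5}
$$

**Step 2.** We show that $\det(I+sG_\rho^\perp W_*)$ is nonincreasing in $\rho$. This determinant equals $D_{\mathcal O}D_{\mathcal E}$ at $\theta=s/\Sigma_{00}$. For fixed $s$, Lemma A.1 gives

$$
\beta\,\partial_\beta\log\theta=\frac{\beta\,\delta^{\mathsf T}\Sigma\,\Omega'\Sigma\,\delta}{\Sigma_{00}}=\Gamma(0,\beta)\le\gamma^* .
$$

Apply Lemma B.3 to $\mathcal O$ and $\mathcal E$ with $\gamma=\Gamma(0,\beta)$. Since $r_j\le q_j$, Lemma B.4 shows that all terms in the lower bound are nonnegative. The claim follows for $\rho>0$, and by continuity for $\rho\ge0$.

**Step 3.** Under Assumption 3, $G=\int G_\rho\,\tilde\nu(d\rho)$ for a probability measure $\tilde\nu$ on $[0,\rho_0]$. For $x\in\mathbb R^{n-1}$,

$$
x^{\mathsf T}G^\perp x=\min_{x_0\in\mathbb R}\,(x_0,x^{\mathsf T})\,G\,(x_0,x^{\mathsf T})^{\mathsf T}.
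$$

Hence $G^\perp\succeq\int G_\rho^\perp\,\tilde\nu(d\rho)$. The function $M\mapsto\log\det(I+sW_*^{1/2}MW_*^{1/2})$ is nondecreasing and concave on positive semidefinite matrices. Jensen's inequality and Step 2 therefore give

$$
\det(I+sG^\perp W_*)\ge\det(I+sG_{\rho_0}^\perp W_*).
$$

Together with (A.5), this proves the first inequality in (3.3).

**Step 4.** Now consider the autoregression with coefficient $\rho_0$, and write $e=e_n(\rho_0)$. Let $\kappa_1\ge\dots\ge\kappa_{n-1}$ be the eigenvalues of $G_{\rho_0}^\perp W_*$. Order the numbers $\omega_1,\dots,\omega_{n-1}$ in (A.1) decreasingly.

Evaluating the Rayleigh quotient $z^{\mathsf T}Az/z^{\mathsf T}\Omega z$ at $z=\delta$ shows that

$$
\omega_0\ge1/\Omega_{00}=e\,\Sigma_{00}.
$$

The squared multiple correlation of $Z_0$ with $Z_*$ equals $1-e$. So every linear function $X$ of $Z_*$ satisfies $\operatorname{var}(X\mid Z_0)\ge e\operatorname{var}(X)$, that is, $\Sigma_*\preceq(\Omega_*)^{-1}/e$.

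Since $-A\preceq W$, Weyl's monotonicity theorem bounds $\omega_j$ by the $j$th largest eigenvalue of $\Sigma_*W_*$, and hence by $\Sigma_{00}\kappa_j/e$. Thus $\omega_j/\omega_0\le\kappa_j/e^2$. By (A.1) and Lemma B.1,

$$
R(\rho_0,c)\ \ge\ \mathrm P\Big(\xi_0^2>e^{-2}\sum_{j\ge1}\kappa_j\xi_j^2\Big)=B(\rho_0,c/e).
$$

Replacing $c$ by $ec$ gives the second inequality in (3.3).

The upper bound in (3.4) follows from (3.3). The lower bound follows by taking for $\nu$ the point mass at $\rho_0$. ∎

## B Auxiliary lemmas

The first lemma is a form of the formula of Bakirov and Székely (2006). We include its short proof.

**Lemma B.1.** *For $\kappa_1,\dots,\kappa_m\ge0$,*

$$
\mathrm P\Big(\xi_0^2>\sum_{j=1}^m\kappa_j\xi_j^2\Big)=\frac1\pi\int_1^\infty\prod_{j=1}^m(1+s\kappa_j)^{-1/2}\,\frac{ds}{s\sqrt{s-1}} .
$$

*Proof.* For $a\ge0$,

$$
\mathrm P(\xi_0^2>a)=\frac1\pi\int_1^\infty\frac{\exp(-as/2)}{s\sqrt{s-1}}\,ds .
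$$

Indeed, both sides are continuous, equal one at $a=0$, and have derivative $-\exp(-a/2)/\sqrt{2\pi a}$ for $a>0$. Insert $a=\sum_j\kappa_j\xi_j^2$ and take expectations. ∎

**Lemma B.2.** *The representation (2.2) holds, and*

$$
C_{\mathcal O}=\frac{1+\rho^n}{1+\rho},\qquad C_{\mathcal E_0}=\frac{1-\rho^n}{1+\rho},\qquad 
\Omega_{00}=1+2\tau,\qquad\Sigma_{00}=1-2\tau C_{\mathcal E_0}. \tag{B.1}
$$

*For $\beta>0$, the numbers $k_I=\partial_\beta(\beta C_I)$ are positive and satisfy*

$$
k_{\mathcal O}\ge\frac12,\qquad k_{\mathcal E}\ge k_{\mathcal E_0}\ge\frac12-\frac{3\sigma}{8n(1+\tau)} . \tag{B.2}
$$

*Proof.* The inverse of the matrix with entries $\frac{1-\rho}{1+\rho}\,\rho^{|s-t|}$ is tridiagonal, with quadratic form

$$
\sum_{t=1}^nz_t^2+\beta(1+\beta)\sum_{t=1}^{n-1}(z_{t+1}-z_t)^2+\beta(z_1^2+z_n^2).
$$

The form $\sum_t(z_{t+1}-z_t)^2$ has eigenvectors $\varphi_j$ and eigenvalues $\lambda_j$. Since $\varphi_j(n)=(-1)^j\varphi_j(1)$, we obtain (2.2) with $u_j=\sqrt2\,\varphi_j(1)$.

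Let $u_I$ be the vector with entries $u_j\mathbf 1\{j\in I\}$. The Sherman–Morrison formula gives $\Sigma_{00}=1-q_0C_{\mathcal E_0}$ and

$$
\beta\,u_I^{\mathsf T}\Sigma u_I=1-C_I,\qquad I\in\{\mathcal E_0,\mathcal O\}.
$$

In the time domain, $u_{\mathcal E_0}$ and $u_{\mathcal O}$ represent the functionals $(z_1+z_n)/\sqrt2$ and $(z_1-z_n)/\sqrt2$. The left side above therefore equals $(\rho+\rho^n)/(1+\rho)$ and $(\rho-\rho^n)/(1+\rho)$, respectively. This proves (B.1).

Differentiating $\beta C_I=(\beta^{-1}+\sum_{j\in I}u_j^2/d_j)^{-1}$ yields

$$
k_I=C_I^2\Big(1+\sum_{j\in I}q_j\eta_j\Big)>0 .
$$

Since $\eta_0=0$ and $C_{\mathcal E}\ge C_{\mathcal E_0}$, it follows that $k_{\mathcal E}\ge k_{\mathcal E_0}$.

Next,

$$
\frac{\beta}{1+\rho}=\frac{\beta(1+\beta)}\sigma=\frac{\sigma-\sigma^{-1}}4
$$

has derivative $(1+\sigma^{-2})/2\ge1/2$ with respect to $\beta$. Also $\partial_\beta\rho^n=n\rho^n/\{\beta(1+\beta)\}$. By (B.1), we get $k_{\mathcal O}\ge1/2$ and, with $z=2n/\sigma$,

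$$
k_{\mathcal E_0}\ge\frac{1-\rho^n}2-\frac{n\rho^n}\sigma=\frac12-\frac{(1+z)\rho^n}{2}.
$$

Now $\rho=(\sigma-1)/(\sigma+1)\le\exp(-2/\sigma)$, so $\rho^n\le\exp(-z)$. Furthermore, $(1+z)^2\exp(-z)\le4\exp(-1)<3/2$. Hence

$$
\frac{(1+z)\rho^n}2\le\frac3{4(1+z)}=\frac{3\sigma}{4(\sigma+2n)}\le\frac{3\sigma}{8n(1+\tau)} . \qquad∎
$$

**Lemma B.3.** *Let $\beta,\theta>0$, $\gamma\le\gamma^*$ and $I\in\{\mathcal O,\mathcal E,\mathcal E_0\}$. For $j\in I\setminus\{0\}$ put*

$$
m_j=\frac{1+\sum_{i\in I\setminus\{j\}}q_iy_i}{1+\sum_{i\in I}q_iy_i},\qquad 
r_j=\frac{q_j}{1+\sum_{i\in I\setminus\{j\}}q_iy_i}. \tag{B.3}
$$

*Then*

$$
-(\beta\partial_\beta+\gamma\theta\partial_\theta)\log D_I\ \ge\ \frac1{1+\tau}\sum_{j\in I\setminus\{0\}}x_jm_j\eta_j\{1-a_n-b_j-(1+\tau)r_j\}.
$$

*Proof.* Write $\mathcal D=\beta\partial_\beta+\gamma\theta\partial_\theta$ and $h=k_I/C_I>0$. From the definitions,

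$$
\mathcal Dx_j=x_jy_j(\gamma-\eta_j),\qquad \mathcal D\log y_j=x_j(\eta_j-\gamma),\qquad \mathcal D\log(C_Iq_j)=h-\eta_j .
$$

By (4.2), $D_I=(1-\sum_{j\in I}C_Iq_jx_j)\prod_{j\in I}y_j^{-1}$. Since $x_0=0$, we obtain

$$
\begin{aligned}
-\mathcal D\log D_I
&=\sum_{j\in I\setminus\{0\}}x_j\Big[\eta_j-\gamma+\frac{q_j\{h-\eta_j+y_j(\gamma-\eta_j)\}}{1+\sum_{i\in I}q_iy_i}\Big]\\
&=\sum_{j\in I\setminus\{0\}}x_jm_j\,(\eta_j-\gamma+r_jh-r_j\eta_j).
\end{aligned} \tag{B.4}
$$

Since $r_j\ge C_Iq_j$, we have $r_jh\ge q_jk_I$. We also have $q_j\le4\beta/(nd_j)$, which gives $q_j\sigma/n\le4\eta_j/(n^2\lambda_j)$. Thus (B.2) implies

$$
r_jh\ \ge\ \frac{q_j}2-\frac{b_j\eta_j}{1+\tau}. \tag{B.5}
$$

Finally, $d_jq_j=\tau(4-\lambda_j)$ and $\beta\sigma-2\beta(1+\beta)=-\beta$. Therefore

$$
\begin{aligned}
(1+\tau)\,d_j\Big(\eta_j+\frac{q_j}2-\gamma^*\Big)
&=(1+\tau)\Big(\beta\sigma\lambda_j+2\tau-\frac{\tau\lambda_j}2\Big)-2\tau\{1+\beta(1+\beta)\lambda_j\}\\
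&=\beta\sigma\lambda_j+2\tau^2-\frac{\tau\lambda_j(\sigma+\tau)}2\\
&\ge\beta\sigma\lambda_j(1-a_n),
\end{aligned}
$$

where the last step uses $\tau=\beta/n\le\sigma/(2n)$. Since $\gamma\le\gamma^*$, this yields

$$
\eta_j+\frac{q_j}2-\gamma\ \ge\ \frac{\eta_j(1-a_n)}{1+\tau}. \tag{B.6}
$$

Substituting (B.5) and (B.6) into (B.4) proves the lemma. ∎

**Lemma B.4.** *For all $n\ge2$ and $\beta>0$,*

1. *$(1+\tau)q_j+a_n<1$ for $1\le j\le n-1$;*
2. *$(1+7\tau)q_j+a_n+b_j<1$ for $j\in\mathcal E$.*

*Proof.* Suppose that $n^2\lambda_j\ge\Lambda$. Then $d_j\ge1+\Lambda\tau^2$. If $p\ge0$ and $M>0$ satisfy $4M(M\Lambda-p)\ge1$, the quadratic $(M\Lambda-p)\tau^2-\tau+M$ is nonnegative. Consequently,

$$
(1+p\tau)\,q_j\le(4-\lambda_j)\frac{\tau(1+p\tau)}{1+\Lambda\tau^2}\le(4-\lambda_j)M . \tag{B.7}
$$

The numbers $\lambda_j$ increase with $j$. Moreover, $n^2\lambda_1$ and $n^2\lambda_2$ increase with $n$, because $\sin(x)/x$ decreases on $(0,\pi)$.

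*Part 1.* Take $p=1$. For $n=2$ we have $\lambda_1=2$. With $\Lambda=8$ and $M=1/4$, the left side is at most $1/2+5/16<1$.

For $n\ge3$ we may take $\Lambda=9$ and $M=0.235$. By (B.7), the left side is at most

$$
0.94+\frac1{2n}-\frac{1.865}{n^2}\ \le\ 0.94+\frac1{16\cdot1.865}\ <\ 0.98 .
$$

*Part 2.* Here $j\ge2$ and $n\ge3$, and we take $p=7$. For $n\ge6$ we may take $\Lambda=36$ and $M=0.23$. Then $b_j\le1/24$, and the left side is at most

$$
0.92+\frac1{24}+\frac1{2n}-\frac{8.03}{n^2}\ \le\ 0.92+\frac1{24}+\frac1{16\cdot8.03}\ <\ 0.97 .
$$

For $n\in\{3,4,5\}$ we take $\Lambda=27$ and $M=0.3$, so that $b_j\le1/18$. In these three cases $\lambda_j$ is at least $3$, $2$ and $1.38$, and $a_n$ equals $7/36$, $9/64$ and $11/100$. The left side is then less than $0.56$, $0.80$ and $0.96$, respectively. ∎
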